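\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}

\title[A matching problem and HMS for curves]{Propagating discs, a matching problem, and homological mirror symmetry for curves}
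\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auroux, Efimov and Katzarkov defined a Fukaya category for a trivalent configuration of spheres, using discs that propagate through the nodes, and proved that it is equivalent to the derived category of a generalized Tate curve. We give a shorter proof. The propagating discs are the terms in the iterative solution of a single equation, which matches ordinary polygon counts on cylinders with analytic functions on three-holed projective lines. The $A_\infty$-relations follow from uniqueness for this equation, and its solution gives the mirror functor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Polishchuk and Zaslow showed that products between coherent sheaves on an elliptic curve can be computed by counting polygons on a torus \cite{PZ}. In higher genus the customary mirror is a Landau--Ginzburg model, whose critical locus is a union of spheres meeting in triple points. Auroux, Efimov and Katzarkov \cite{AEK} discovered that one can count polygons on this singular surface as well, provided they are allowed to propagate from one sphere to the next with suitable multiplicities. The purpose of this paper is to give a short proof of their mirror theorem.

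We work over the Novikov field $K$ in a variable $T$, with coefficients in any field.

\begin{defi}
The {\bf combinatorial data} consist of a finite connected trivalent graph $G$ without loops, a number $A_e>0$ for each edge $e$, and, for each vertex $v$, a copy of $\PP^1_\Z$ with three disjoint marked points indexed by the half-edges $e/v$. For each half-edge we choose a coordinate $t_{e/v}$ which vanishes at the corresponding point and equals $1$ and $\infty$ at the other two.
\end{defi}

On the A-side, take a sphere $M_e$ of area $A_e$ for each edge, and join these spheres at a triple point $p_v$ for each vertex. Call the result $M$. On the B-side, glue the projective lines by $t_{e/v}t_{e/v'}=q_e=T^{A_e}$ whenever $e$ joins $v$ to $v'$. This produces a smooth projective curve $X_K$.

\begin{theo}[{\cite[Theorem 1.3]{AEK}}]\label{thm:main}
The Fukaya category $\cF(M)$ is equivalent to $\Perf(X_K)$.
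\end{theo}

\begin{remark}
As in \cite{AEK}, this means that the split-closed triangulated envelope of $\cF(M)$ is quasi-equivalent to $\Perf(X_K)$. Two presentations of $\cF(M)$ are offered in \cite[\S3.1]{AEK}, one by perturbed holomorphic discs and one by localizing a directed category. We use the second; see Remark \ref{rmk:other} for the comparison.
\end{remark}

The only earlier proof that we know of is the original one, which has four stages. The $A_\infty$-relations are checked by following slits through the nodes, using four identities between the multiplicities. A second Fukaya category is then constructed as a limit over larger and larger Hamiltonian perturbations, in which discs stay near a single node. The two categories are compared, disc by disc, by homological perturbation. Finally, the products in the local pieces are computed and matched with products of functions.

We replace these stages by one observation. Cut $M$ along small circles around the nodes. Ordinary polygons in the resulting cylinders produce Laurent series on these circles, and so do functions on the three-holed projective lines. Require the two to agree. By the Mittag-Leffler decomposition this is a fixed point problem for a contraction, and \emph{the terms of its iterative solution are the propagating discs}. It follows formally that the $A_\infty$-relations hold and that the Floer complexes are quasi-isomorphic to \v Cech-type complexes. What remains is to compute the Floer cohomology of two lines in the plane. No identity between the multiplicities is needed, and no limit of Hamiltonians. The argument covers arbitrary embedded arcs, and we also treat the closed curves, with local systems of any rank. From \cite{AEK} we use only definitions.

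Several ideas are borrowed. The formula for the mirror bundles and the comparison with a \v Cech complex come from \cite{AEK}, which builds on Lee's thesis \cite{Lee}; see also \cite{PS} for gluing along circles. Counting half-discs along a vertical cut is the method of Sivek's bordered algebras \cite{Si}. Turning such counts into Laurent series is the simplest case of family Floer theory \cite{Ab2}. Expanding a fixed point equation into trees is familiar from \cite{KS}, and the triple product in \S\ref{ss:points} is in the spirit of \cite{Po}.

Sections \ref{s:A} and \ref{s:B} recall the two models and state the standard results that we use. Section \ref{s:match} solves the matching problem, and Section \ref{s:equiv} deduces Theorem \ref{thm:main}.

\section{The A-model: polygons and propagation}\label{s:A}

Our sign conventions for $A_\infty$-categories are those of \cite{Se}.

\subsection{Objects and morphisms}
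Away from its nodes, $M_e$ has coordinates $(\tau,\psi)\in(0,A_e)\times\R/\Z$ with $\omega=d\tau\wedge d\psi$. Those attached to the half-edge $e/v$ have $\tau\to0$ at $p_v$, and those attached to the other half-edge are $(A_e-\tau,-\psi)$. We draw $\tau$ horizontally. We orient each edge, and grade and orient curves by their angle with the corresponding $\partial_\tau$.

An object is a Lagrangian $L$ with a local system $\cE$ of free $\cO_K$-modules of finite rank. Up to direct sums there are two kinds.
\begin{itemize}
\item \emph{Vector bundle (v.b.)\ type}: $L$ consists of one embedded arc in each $M_e$, joining its two nodes. Near the nodes it follows the ray $\psi=0$ and has angle $0$.
\item \emph{Point type}: $L$ is a simple closed curve in some $M_e$ separating its two nodes. A vertical circle has angle $-\pi/2$.
\end{itemize}
We usually omit $\cE$ from the notation, and we tensor its fibres with $K$. The fibre at $p_v$ is denoted by $\cE_v$; it is zero for objects of point type.

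As is customary, the category is set up for an arbitrary countable set of Lagrangians, each carrying all local systems. Enlarging the set gives a fully faithful functor (Lemma \ref{l:loc}), so we enlarge it when convenient. Choose a sequence of $C^1$-small Hamiltonian \emph{push-offs} of its members, in general position, in which each member is represented infinitely often. Write $L>L'$ if $L$ comes later than $L'$. We require the Hamiltonian defining $L$ to equal $\theta_L\tau$ on a neighbourhood of the nodes depending only on the member, where $\theta_L\in(0,1)$ increases strictly along the sequence. Thus a push-off of v.b.\ type follows the rays $\psi=\theta_L$. For $L>L'$ put $\theta_{LL'}=\theta_L-\theta_{L'}$ and
$$CF(L,L')=\bigoplus_{p\in L\cap L'}\Hom(\cE_p,\cE'_p).$$
The nodes have degree $0$. If $L$ and $L'$ are graphs over the $\tau$-axis, a crossing has degree $0$ when $L$ has the larger slope, and degree $1$ otherwise.

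\subsection{Propagating discs}
A \emph{polygon} for $L_0>\dots>L_d$ is an immersed disc in one $M_e$ whose boundary runs counterclockwise along $L_0,\dots,L_d$. Its corner on $L_0\cap L_d$ is the output, and the others are inputs. It may meet the nodes only at corners, and its other corners are convex. At a node, an input corner between $L>L'$ has angle $2\pi(n+\theta_{LL'})$ with $n\ge0$, and an output corner has angle $2\pi(m-\theta_{LL'})$ with $m\ge1$. We call $n$ or $m$ the \emph{winding number} of the corner.

A polygon is weighted by $T^{\mathrm{area}}$, by parallel transport along its sides, and by a sign. The sign has a factor $-1$ for each corner of odd degree, on $L_i\cap L_j$ with $i<j$, at which the orientation of $L_j$ is opposite to that of the boundary.

\begin{defi}[{\cite[\S3.2]{AEK}}]\label{def:disc}
A {\bf rigid propagating disc} is a planar rooted tree of polygons. The root either has its output away from the nodes, or is a constant triangle at a node. Every other polygon has its output at a node, and is attached there to an input of the next polygon, between the same two Lagrangians. The next polygon lies in another component of $M$ or is the constant root. Unattached inputs at nodes have winding number $0$.

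The weight of the disc is the product of the weights of its polygons and of the following multiplicities.
\begin{enumerate}
\item If an output of winding number $m$ in $M_e$ is attached at $p_v$ to an input of winding number $n$ in $M_{e'}$, take the coefficient of $t_{e'/v}^{\,n}$ in the expansion of $t_{e/v}^{-m}$.
\item For a constant root at $p_v$, assign to each of its two inputs the function $t_{e/v}^{-m}$ if an output of winding number $m$ in $M_e$ is attached there, and $1$ if nothing is attached. Take the constant term of their product, written as a combination of $1$ and negative powers of the $t_{e/v}$.
\end{enumerate}
\end{defi}

The weighted counts of these discs are the operations $\mu^d$. We prove the $A_\infty$-relations in Theorem \ref{thm:match}. Let $\cA$ be the directed category whose morphisms are the $CF(L,L')$ for $L>L'$, with identities adjoined.

Suppose that $L>L'$ are push-offs of the same object. In a Weinstein neighbourhood they differ by the differential of a Morse function $f$, which has minima at the nodes. The bigons issuing from a generator of $CF(L,L')$ are the thin strips from minima to adjacent maxima, and none of them ends at a node. So $CF(L,L')$ is the Morse complex of $f$ with coefficients in $\End(\cE)$. The sum $c=\sum_p T^{f(p)}\id_p$ over the minima is a cocycle, the \emph{continuation element}. By definition, $\cF(M)$ is the localization of $\cA$ at these elements.

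\subsection{Curves on a smooth surface}
We use three classical facts about graded embedded curves in a cylinder or a plane; see \cite[\S\S8, 12, 13]{Se} and \cite[\S\S3--4]{Ab1}.
\begin{itemize}
\item[(S1)] For curves in general position in a cylinder, whose lifts are properly embedded lines, the counts of convex polygons with the above signs satisfy the $A_\infty$-relations. The terms cancel in pairs with the same image, so one may use any local systems and any density as area.
\item[(S2)] For properly embedded lines in the plane, with polygons counted by sign only, Floer cohomology and its product are invariant under compactly supported isotopies.
\item[(S3)] In a cylinder, Hamiltonian isotopic circles with corresponding local systems are isomorphic objects. If $c\in CF(L,L')$ is a continuation element, and $Y$ is a third curve such that $Y$ or $L$ is closed, then multiplication by $c$ is an isomorphism $HF(Y,L)\to HF(Y,L')$.
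\end{itemize}

\section{The B-model: an affinoid cover of the curve}\label{s:B}

Fix a small $\delta>0$, and put $z_{e/v}=T^{-\delta}t_{e/v}$ and $\ell_e=A_e-2\delta$. The curve $X_K$ is the Mumford curve \cite{Mu}, \cite[\S4]{AEK} whose analytification is glued from the affinoids
$$U_v=\{|z_{e/v}|\ge1\text{ for all }e/v\}\subset\PP^1,\qquad
U_e=\{|T^{\ell_e}|\le|z_{e/v}|\le1\}.$$
On $U_e$ we have $z_{e/v}z_{e/v'}=T^{\ell_e}$. The only overlaps are the circles $U_{e/v}=U_e\cap U_v=\{|z_{e/v}|=1\}$, whose rings of functions are $K\langle z_{e/v}^{\pm1}\rangle$.

We use two standard facts from rigid geometry \cite[Chapters 2 and 4]{FvdP}. The first is the Mittag-Leffler decomposition into a constant term and three polar parts,
\begin{equation}\label{eq:ML}
\cO(U_v)=K\oplus\bigoplus_{e/v}z_{e/v}^{-1}K\langle z_{e/v}^{-1}\rangle .
\end{equation}
If $t_{e/v}^{-m}=\sum_{n\ge0}C_{m,n}\,t_{e'/v}^{\,n}$ for $e'\neq e$, then the $C_{m,n}$ are integers and
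\begin{equation}\label{eq:expand}
z_{e/v}^{-m}=\sum_{n\ge0}C_{m,n}\,T^{(m+n)\delta}\,z_{e'/v}^{\,n}.
\end{equation}

The second is Tate acyclicity together with GAGA. Vector bundles on $X_K$ can be specified by gluing data on this cover. Their full subcategory in $\Perf(X_K)$ is quasi-equivalent to the \v Cech dg category, with morphism complexes
\begin{equation}\label{eq:cech}
\bigoplus_e\Gamma(U_e,\cHom)\oplus\bigoplus_v\Gamma(U_v,\cHom)\longrightarrow\bigoplus_{e/v}\Gamma(U_{e/v},\cHom).
\end{equation}

\section{Propagation as a matching problem}\label{s:match}

In this section we consider the push-offs of finitely many Lagrangians. Choose $\delta$ so small that, in the discs $\tau\le2\delta$ around the nodes, each push-off is either a ray or absent. All categories here have the same objects, have morphisms only from $L$ to $L'$ for $L>L'$, and are taken without identities.

\subsection{Cutting along circles}
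Call $\{\delta\le\tau\le A_e-\delta\}\subset M_e$ the \emph{core}. Attach infinite ends of area zero along its boundary circles $F_{e/v}=\{\tau=\delta\}$, to obtain a cylinder $Z_e$. Extend each arc $L$ over each end as the graph
$$\psi=\theta_L-\kappa_L\,\sigma(\tau).$$
Here $\sigma$ is smooth, vanishes for $\tau\ge\delta$, has negative derivative for $\tau<\delta$, and is unbounded. The constants $\kappa_L$ are generic and increase with $L$.

Two arcs $L>L'$ now cross in each end once for every $n\ge0$, always in degree $0$. The $n$-th crossing is the tip of a triangle whose third side lies on $F_{e/v}$ and has length $n+\theta_{LL'}$. We call these crossings \emph{end generators}. Give $F_{e/v}$ the angle $\pi/2$, so that $CF(F_{e/v},L)$ is in degree $0$.

\begin{lemma}\label{l:ends}
Consider a convex polygon in $Z_e$, possibly with its first side on $F_{e/v}$, whose output is not in an open end. Then each component of the preimage of an open end is one of the above triangles, and its tip is an input.
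\end{lemma}

\begin{proof}
The component meets the boundary circle of the end in a vertical segment. Slide this segment outwards. The polygon is immersed and its sides in the end are transverse to the verticals, so we can continue until an endpoint reaches a corner. At a convex input corner on the top or bottom of the polygon, $L_i$ has larger slope than $L_{i-1}$, so the corner has degree $1$. There are no such crossings in the end. Hence the segment shrinks to a point at the first corner it meets.
\end{proof}

The same sliding argument shows that a polygon in $M_e$ enters the discs $\tau<\delta$ only in sectors centred at nodes. Replacing sectors by triangles therefore gives two bijections.
\begin{itemize}
\item[(a)] Polygons in $M_e$ with output away from the nodes correspond to polygons in $Z_e$ with output in the core.
\item[(b)] Polygons in $M_e$ with output at $p_v$, of winding number $m$, correspond to polygons in $Z_e$ with an extra side on $F_{e/v}$, along which $\psi$ decreases by $m-\theta_{L_0L_d}$.
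\end{itemize}
In both cases an input of winding number $n$ becomes the $n$-th end generator. Parallel transport is unchanged. So are the signs, because all modified corners have degree $0$.

Let $\cW_e(L,L')$ be the Floer complex in $Z_e$, completed so as to allow infinite sums whose coefficients tend to zero. For fixed inputs, a bound on the area bounds the length of the sides on closed curves. This leaves finitely many lifts of the curves to the plane, and hence finitely many polygons. The polygon counts therefore converge, and they have norm at most $1$. By (S1) they make $\cW=\prod_e\cW_e$ an $A_\infty$-category.

Define two categories concentrated in degree $0$, with the obvious composition:
$$\cV(L,L')=\bigoplus_v\Hom(\cE_v,\cE'_v)\otimes\cO(U_v),\qquad
\cR(L,L')=\bigoplus_{e/v}\Hom(\cE_v,\cE'_v)\otimes K\langle z_{e/v}^{\pm1}\rangle .$$
Restriction is a functor $\rho:\cV\to\cR$.

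There is also an $A_\infty$-functor $\phi:\cW\to\cR$. Its component $\phi^d_{e/v}$ counts polygons with sides on $F_{e/v},L_0,\dots,L_d$, with an extra factor $z_{e/v}^n$ if $\psi$ increases by $n+\theta_{L_0L_d}$ along the first side. This amounts to giving $F_{e/v}$ a local system with monodromy $z_{e/v}$. Since $F_{e/v}$ meets each arc exactly once, the relations (S1) for $F_{e/v},L_0,\dots,L_d$ are precisely the functor equations for $\phi$.

\subsection{The matching equation}
Split $\cR=\cR_+\oplus\cR_-$ into non-negative and negative powers, and split $\phi$ and $\rho$ accordingly. By Lemma \ref{l:ends}, $\phi_+$ counts only the triangles in the ends. It is thus linear, and identifies the completed span of the end generators with $\cR_+$. The part $\phi_-$ counts the polygons in (b). Likewise, $\rho_-$ identifies the polar parts in \eqref{eq:ML} with $\cR_-$.

Let $j:CF\to\cW\oplus\cV$ send each generator away from the nodes to itself, and $p_v\in CF(L,L')$ to the constant function $T^{\delta\theta_{LL'}}$ on $U_v$. Then
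$$\cW\oplus\cV=j(CF)\oplus\cR_+\oplus\cR_- .$$
Let $\pi$ be the projection to $CF$. We regard both $\phi$ and $\rho$ as functors on $\cW\times\cV$.

\begin{lemma}\label{l:linear}
The map $(\pi,\phi^1-\rho):\cW\oplus\cV\to CF\oplus\cR$ is bijective.
\end{lemma}

\begin{proof}
On $\ker\pi=\cR_+\oplus\cR_-$, the map $\phi^1-\rho$ has matrix
$$\begin{pmatrix}1&-\rho_+\\ \phi^1_-&-1\end{pmatrix}.$$
We have $\|\phi^1_-\|\le1$, and $\|\rho_+\|\le|T^\delta|$ on polar parts by \eqref{eq:expand}. So the matrix is inverted by a geometric series.
\end{proof}

Below, families of multilinear maps are composed by the formula for $A_\infty$-functors,
$$(\phi\circ\iota)^d=\sum_{d_1+\dots+d_r=d}\phi^r(\iota^{d_r},\dots,\iota^{d_1}).$$

\begin{theo}\label{thm:match}
There is a unique family of maps $\iota^d:CF^{\otimes d}\to\cW\oplus\cV$, of degree $1-d$, such that
\begin{equation}\label{eq:match}
\pi\circ\iota=\id,\qquad\phi\circ\iota=\rho\circ\iota .
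\end{equation}
The counts of rigid propagating discs are given by
\begin{equation}\label{eq:mu}
\mu^d=\sum_{d_1+\dots+d_r=d}\pi\,\mu^r_{\cW\times\cV}(\iota^{d_r},\dots,\iota^{d_1}).
\end{equation}
They satisfy the $A_\infty$-relations, and $\iota:\cA\to\cW\times\cV$ is an $A_\infty$-functor.
\end{theo}

\begin{proof}
In order $d$, the equations \eqref{eq:match} prescribe $\pi\iota^d$ and express $(\phi^1-\rho)\iota^d$ in terms of lower orders. Lemma \ref{l:linear} gives existence and uniqueness.

To prove \eqref{eq:mu}, write $\iota=j+\iota_++\iota_-$ with $\iota_\pm$ valued in $\cR_\pm$. Then \eqref{eq:match} becomes
$$\iota_-=\phi_-\circ(j+\iota_+),\qquad\iota_+=\rho_+\circ(j+\iota_-).$$
Substitute each equation into the other repeatedly. This converges, because all the maps have norm at most $1$ and each passage from $\iota_-$ to $\iota_+$ gains a factor $T^\delta$.

By (b), the first equation creates a polygon with output at a node. The second feeds such an output into an input corner in another component, with multiplicity $C_{m,n}$; its term $\rho_+\circ j$ gives the unattached inputs at nodes, of winding number $0$. The right-hand side of \eqref{eq:mu} then supplies a root. By (a), this is either a polygon with output away from the nodes, or the constant term of a product in $\cV$. The terms of \eqref{eq:mu} are therefore the trees of Definition \ref{def:disc}, with the same multiplicities, signs and parallel transports.

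It remains to account for the areas of the sectors that were cut off. Write $\theta$ for the relevant $\theta_{LL'}$.
\begin{itemize}
\item At an attachment, the two sectors have total area $(m-\theta)\delta+(n+\theta)\delta=(m+n)\delta$. This is the exponent in \eqref{eq:expand}.
\item An unattached input has a sector of area $\theta\delta$. This is the exponent in $j$.
\item At a constant root with two attached polygons, the sectors have total area $(m_1+m_2-\theta_{L_0L_d})\delta$. This is the exponent obtained by applying $\pi$ to $z_{e_1/v}^{-m_1}z_{e_2/v}^{-m_2}$. With one attached polygon both counts vanish, and with none both equal $1$.
\end{itemize}
This proves \eqref{eq:mu}.

Finally, use hats for the induced coalgebra maps and coderivations on bar constructions, and put
$$\epsilon=\hat\mu_{\cW\times\cV}\,\hat\iota-\hat\iota\,\hat\mu .$$
This is a coderivation along $\hat\iota$. If it vanishes on words of length less than $d$, then on words of length $d$ it takes values in $\cW\oplus\cV$. There $\pi\epsilon=0$, by \eqref{eq:mu} and $\pi\circ\iota=\id$. Since $\phi$ and $\rho$ are $A_\infty$-functors, \eqref{eq:match} gives
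$$(\hat\phi-\hat\rho)\,\epsilon=\hat\mu_\cR(\hat\phi-\hat\rho)\,\hat\iota-(\hat\phi-\hat\rho)\,\hat\iota\,\hat\mu=0,$$
so that $(\phi^1-\rho)\epsilon=0$ as well. By Lemma \ref{l:linear} and induction, $\epsilon=0$. This is the functor equation. It implies $\hat\iota\,\hat\mu^2=\hat\mu_{\cW\times\cV}^2\,\hat\iota=0$, and $\hat\iota$ is injective, so $\hat\mu^2=0$.
\end{proof}

Each $A_\infty$-relation involves finitely many Lagrangians, so the relations hold in all of $\cA$.

\section{Proof of the equivalence}\label{s:equiv}

\subsection{The bundles, and Floer cohomology in a cylinder}
We keep the setting of Section \ref{s:match}. Let $e$ be oriented from $v$ to $v'$, and write $z=z_{e/v}$, $z'=z_{e/v'}$ and $\ell=\ell_e$.

Given $(L,\cE)$ of v.b.\ type, lift its arc in $Z_e$ to a line $\tilde L$ in the plane which crosses $F_{e/v}$ at height $\theta_L$. It crosses $F_{e/v'}$ at height $r-\theta_L$ for some integer $r$. Let $a$ be the integral of $\psi\,d\tau$ along $\tilde L$ within the core, and let $R:\cE_v\to\cE_{v'}$ be parallel transport. Define the vector bundle $\Phi(L)$ to be $\cE_v\otimes\cO$ on $U_v$ and on $U_e$. It is glued by the identity on $U_{e/v}$, and by
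\begin{equation}\label{eq:glue}
T^{-a}(z')^{r}R:\ \cE_v\otimes\cO\longrightarrow\cE_{v'}\otimes\cO\qquad\text{on }U_{e/v'}.
\end{equation}

\begin{lemma}\label{l:cyl}
For $L>L'$ of v.b.\ type, the cohomology of $\cW_e(L,L')$ is concentrated in degree $0$ and is isomorphic to $\Gamma(U_e,\cHom(\Phi(L),\Phi(L')))$. This isomorphism respects products, and identifies $\phi^1_{e/v}$ and $\phi^1_{e/v'}$ with the restriction maps.
\end{lemma}

\begin{proof}
Let $r',a',R'$ be the data of $L'$. Trivialize the local systems by parallel transport from $p_v$. Then $\cW_e(L,L')$ is the completed sum over $n\in\Z$ of the complexes $CF(\tilde L+n,\tilde L')\otimes\Hom(\cE_v,\cE'_v)$, where $+n$ denotes vertical translation.

For a crossing $y$, let $f_n(y)$ be the integral of $\psi\,d\tau$ along $\tilde L+n$ minus that along $\tilde L'$, both taken from $F_{e/v}$ to $y$ and only within the core. By Stokes' theorem:
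\begin{itemize}
\item a bigon from $y$ to $y'$ has area $f_n(y')-f_n(y)$;
\item a triangle from $y$ to $F_{e/v}$ has area $-f_n(y)$;
\item a triangle from $y$ to $F_{e/v'}$ has area $a-a'+n\ell-f_n(y)$.
\end{itemize}
In the basis $T^{f_n(y)}y$, the differential therefore counts bigons by sign only. The two maps $\phi^1$ count triangles by sign only, up to factors independent of $y$.

By (S2) we may now isotope the two lines inside the core until they are graphs. The difference of their heights runs from $-\infty$ to $+\infty$. So the crossings have degrees $0,1,0,\dots,1,0$, and the bigons join consecutive crossings. The cohomology is spanned by the sum $x_n$ of the basis elements of degree $0$. Exactly one triangle leads from these crossings to a given vertical line, and its sign is $+$. Hence, for $\xi\in\Hom(\cE_v,\cE'_v)$,
$$\phi^1_{e/v}(\xi x_n)=z^n\xi,\qquad
\phi^1_{e/v'}(\xi x_n)=T^{a-a'+n\ell}(z')^{r'-r-n}R'\xi R^{-1}.$$
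Since $zz'=T^\ell$, these are the two restrictions of the section $z^n\xi$ under the gluing \eqref{eq:glue}.

For $|n|$ large, the original lines cross only once, in an end. Thus $x_n$ has norm $1$ for $n\gg0$, and norm $|T^{a-a'+n\ell}|$ for $n\ll0$. The completed sum of the cohomologies therefore consists exactly of the Laurent series which converge on $U_e$. Products are respected because $\phi_{e/v}$ is a functor and restriction to $U_{e/v}$ is injective.
\end{proof}

\subsection{Comparison with the \v Cech category}

\begin{prop}\label{p:Phi}
On the push-offs of finitely many Lagrangians of v.b.\ type, $\Phi$ extends to an $A_\infty$-functor from $\cA$ to $\Perf(X_K)$. It is a quasi-isomorphism on $CF(L,L')$ for all $L>L'$, and it sends continuation elements to isomorphisms.
\end{prop}

\begin{proof}
Let $\cH(\cW)$ be the homotopy fibre product of $\phi$ and $\rho$. Explicitly, its morphism spaces are $\cW\oplus\cV\oplus\cR[-1]$. Its operations are those of $\cW\times\cV$, together with the following components in $\cR[-1]$, where $w_i\in\cW$, $\alpha\in\cV$ and $\eta\in\cR[-1]$:
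\begin{align*}
(w_d,\dots,w_1)&\mapsto\phi^d(w_d,\dots,w_1),&\alpha&\mapsto-\rho(\alpha),\\
(w_d,\dots,w_1,\eta)&\mapsto-\phi^d(w_d,\dots,w_1)\,\eta,&(\eta,\alpha)&\mapsto\eta\,\rho(\alpha).
\end{align*}
Its $A_\infty$-relations are the functor equations for $\phi$ and $\rho$. By Theorem \ref{thm:match}, $(\iota,0)$ is an $A_\infty$-functor to $\cH(\cW)$. It is a quasi-isomorphism: by Lemma \ref{l:linear}, the map $\phi^1-\rho$ is surjective and $\iota^1$ identifies $CF$ with its kernel.

Let $\cW^{\le0}\subset\cW$ consist of the cocycles of degree $0$ and all elements of negative degree. For degree reasons this is an $A_\infty$-subcategory, its projection to $H^0\cW$ is a strict functor, and $\phi|_{\cW^{\le0}}$ factors through that projection. By Lemma \ref{l:cyl} we obtain quasi-isomorphisms
$$\cA\longrightarrow\cH(\cW)\longleftarrow\cH(\cW^{\le0})\longrightarrow\cH(H^0\cW).$$
The same lemma identifies the last category with the directed part of the \v Cech category \eqref{eq:cech} of the bundles $\Phi(L)$. Quasi-isomorphisms of $A_\infty$-categories over a field can be inverted up to homotopy. Doing so, and adjoining identities, gives the functor.

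For a cocycle $s$ of degree $0$, the restrictions of $\Phi(s)$ to the $U_v$ and $U_e$ are given by the components of $\iota^1(s)$. No bigon issuing from a continuation element $c$ ends at a node, so $\iota^1_-(c)=0$. Hence $\Phi(c)$ is a non-zero multiple of the identity on each $U_v$. By analytic continuation from $U_{e/v}$, the same holds on each $U_e$.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{l:loc}
Let $Y=Y_0<Y_1<\cdots$ be the successive push-offs of one object. For every $L$, the natural map
$$\varinjlim_n HF(Y_n,L)\longrightarrow H^*\cF(M)(Y,L)$$
is an isomorphism. In particular, enlarging the set of Lagrangians gives a fully faithful functor.
\end{lemma}

\begin{proof}
We use \cite[Lemma 3.16]{GPS}. It implies the assertion for any localization of $A_\infty$-categories, provided that the functor $\varinjlim_n H^*\cA(Y_n,-)$ vanishes on the cones of the inverted morphisms.

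So let $c\in CF(L,L')$ be a continuation element, and let $Y_n>L$. We must see that multiplication by $c$ is an isomorphism $HF(Y_n,L)\to HF(Y_n,L')$. If both $Y_n$ and $L$ are of v.b.\ type, this follows from Proposition \ref{p:Phi}. Otherwise nothing propagates, since a polygon other than the root would be a bigon from $c$ to a node. The statement is then (S3).
\end{proof}

\begin{remark}\label{rmk:other}
Consider an essentially surjective functor from $\cA$ to a cohomologically unital $A_\infty$-category, which inverts continuation elements and is a quasi-isomorphism on each $CF(L,L')$ with $L>L'$. By Lemma \ref{l:loc}, it induces a quasi-equivalence from $\cF(M)$. This is the usual passage to the presentation by perturbed holomorphic discs, which become polygons on the push-offs under the change of variables in \cite[\S3.2]{AEK}.
\end{remark}

\subsection{Objects of vector bundle type}\label{ss:vb}
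Take two Lagrangians of v.b.\ type with trivial local systems of rank $1$. On each edge, let the first be the graph of a function increasing from $0$ to a large integer, and let the second be $\psi=0$. We choose push-offs $L_0>L_1$ of these which are graphs and cross only in degree $0$. Put $\cL=\cHom(\Phi(L_0),\Phi(L_1))$. By Proposition \ref{p:Phi},
$$H^0(X_K,\cL)=CF(L_0,L_1).$$
We can make the dimension of this space, and hence $\deg\cL$, as large as we like.

A non-zero section of $\cL$ vanishes on a divisor $D>0$, and the cone of the corresponding map $\Phi(L_0)\to\Phi(L_1)$ is $\cO_D$. The triangulated category generated by these two bundles thus contains $\Phi(L_0)(nD)$ for all $n\in\Z$. The twists of a line bundle by the powers of an ample one split-generate the derived category of a smooth projective variety \cite{Or}. So $\Phi(L_0)$ and $\Phi(L_1)$ split-generate $\Perf(X_K)$.

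\begin{prop}\label{p:vb}
The subcategory of $\cF(M)$ formed by the objects of v.b.\ type is split-generated by $L_0$ and $L_1$. Its split-closed triangulated envelope is quasi-equivalent to $\Perf(X_K)$.
\end{prop}

\begin{proof}
Fix a finite set of Lagrangians of v.b.\ type containing the two above. The functor of Proposition \ref{p:Phi} inverts continuation elements, so it descends to the localization. By Lemma \ref{l:loc}, this localization is a full subcategory of $\cF(M)$, and the descended functor is fully faithful. Since $\Phi(L_0)$ and $\Phi(L_1)$ split-generate $\Perf(X_K)$, both assertions hold for this subcategory. The finite set was arbitrary.
\end{proof}

\subsection{Objects of point type}\label{ss:points}

\begin{prop}\label{p:pt}
Every object $P$ of point type is a retract of the cone of a morphism between objects of v.b.\ type.
\end{prop}

\begin{proof}
Operations among closed curves involve no propagation. By (S3) we may therefore assume that $P$ is a vertical circle $\tau=\tau_0$ in some $M_e$. Let $Q$ be a fibre of its local system, of rank $k$.

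Choose $L_0>L_1$ as in \S\ref{ss:vb}, with no crossing near $P$ and with $\deg\cL>2g-2+2k$, where $g$ is the genus of $X_K$. Give both the trivial local system with fibre $Q$. Choose push-offs $P^\pm$ very close to $P$, with $P^+>L_0>L_1>P^-$. Then $CF(P^+,L_0)$ and $CF(L_1,P^-)$ are copies of $\End(Q)$, in degrees $1$ and $0$ respectively. Let $w$ and $u$ be their identity elements.

Let $H$ be the monodromy of $P$ in the direction of increasing $\psi$. Put $\Lambda=T^{\tau_0-\delta}H$, and let $B=K[\Lambda]\subset\End(Q)$. Consider an element
$$s\in H^0(X_K,\cL)\otimes B\subset CF^0(L_0,L_1),\qquad s|_{U_e}=\sum_n s_nz^n .$$
Since $\cR$ vanishes on pairs involving $P^\pm$, formula \eqref{eq:mu} computes the products of $u$, $s$ and $w$ inside $Z_e$, with $s$ replaced by $\sum s_nx_n$. Here $x_n$ is a multiple of the unique crossing $y_n$ of $\tilde L_0+n$ with $\tilde L_1$.

Each $y_n$ is the tip of one triangle with third side on $P^-$, and of one with third side on $P^+$. The signs do not depend on $n$. Raising $n$ by one multiplies the contribution of $x_n$ by $\Lambda$, by Stokes' theorem and the equality $\int_{P^\pm}\tau\,d\psi=\tau_0$. Hence $\mu^2(u,s)$ and $\mu^2(s,w)$ are multiples of $\sum s_n\Lambda^n$.

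Next fix a crossing $p\in P^+\cap P^-$ of degree $0$, and consider the quadrilaterals which contribute to its coefficient in $\mu^3(u,s,w)$. The sides on $L_0$ and $L_1$ both lead from $y_n$ to $P$, so convexity forces the sides on $P^-$ and $P^+$ to run in the same direction. Such a quadrilateral is therefore a triangle as before, except that its third side switches from $P^-$ to $P^+$ at a lift of $p$. There is one for each lift of $p$ between $\tilde L_1$ and $\tilde L_0+n$, and they all have the same weight. The sign comes from the corner $w$, and is $-$ or $+$ according as $y_n$ lies to the left or to the right of $P$. So the coefficient of $p$ is
\begin{equation}\label{eq:mu3}
b\sum_n(n-n_0)\,s_n\Lambda^n
\end{equation}
for some integer $n_0$ and some unit $b\in B$, both independent of $s$.

We claim that the pair $\bigl(\sum s_n\Lambda^n,\sum ns_n\Lambda^n\bigr)\in B^2$ can be prescribed arbitrarily. It defines a $B$-linear map $\cO(U_e)\otimes B\to B^2$. This map is surjective, as one sees from $1$ and $z-\Lambda$. It kills the multiples of $\chi(z)^2$, where $\chi$ is the characteristic polynomial of $\Lambda$. Since $H$ is unitary, the roots of $\chi$ lie in $U_e$, so $\chi^2$ cuts out a divisor of degree $2k$ there. Our bound on $\deg\cL$ then makes $H^0(X_K,\cL)\to\cO(U_e)/(\chi^2)$ surjective, which proves the claim.

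Choose $s$ so that $\sum s_n\Lambda^n=0$, and so that \eqref{eq:mu3} equals the coefficient of $p$ in the continuation element $c\in CF(P^+,P^-)$. Then $w$ and $u$ define closed morphisms
$$P^+\longrightarrow\Cone(s)\longrightarrow P^-,$$
whose composite is the cocycle $\pm\mu^3(u,s,w)$. A cocycle of degree $0$ in the Morse complex of a circle is determined by its coefficient at one minimum. So the composite is $\pm c$, which is invertible in $\cF(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{p:pt}, the objects of v.b.\ type split-generate $\cF(M)$. The theorem now follows from Proposition \ref{p:vb}. Every object is split-generated by $L_0$ and $L_1$, so the conclusion holds for every set of Lagrangians which contains these two.
\end{proof}

\end{document}
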